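\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\calS}{\mathcal{S}}

\title{\bf A Short Analysis of the Total Degree Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lines test compares a function $f:F^m\to F$ with a table of univariate
polynomials of degree $d$, at a random point of a random line. Friedl and
Sudan proved that if $|F|$ is at least a suitable constant times $d$ and the
test rejects with probability $\delta\le 1/8-\epsilon$, then $f$ is within
distance $2\delta$ of a polynomial of total degree $d$.

We give a short, self-contained proof of this theorem. In two variables the
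polynomial comes from one linear system and one long division. In more
variables it is interpolated from $d+1$ hyperplanes, in an induction on the
dimension. The proof needs no resultants, no power series and no
self-correction. It also gives slightly more: if $|F|\ge 300(d+1)$ and
$\delta\le 1/8$, then the distance is at most $4\delta/3$.
\end{abstract}

\section{Introduction}

Let $F$ be a field with $q$ elements, and let $d$ and $m$ be positive
integers. For functions $f,g$ on a common domain, $\dist(f,g)$ is the fraction
of points at which they differ. We write $\deg$ for total degree, with
$\deg 0=-\infty$, and a \emph{degree $d$ polynomial} is one of total degree at
most $d$. A \emph{flat} is an affine subspace. Lines are flats of dimension
one, and hyperplanes are flats of codimension one.

The following test is due to Rubinfeld and Sudan \cite{RS}.

\begin{definition}
The \emph{lines test} is given $f:F^m\to F$ and a table of univariate degree
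$d$ polynomials $\{P_{x,h}\}_{x,h\in F^m}$. It draws $x,h\in F^m$ and $t\in F$
uniformly and independently, and rejects if $P_{x,h}(t)\ne f(x+th)$.
\end{definition}

Arora, Lund, Motwani, Sudan and Szegedy \cite{ALMSS}, building on \cite{AS},
showed that over fields of size polynomial in $d$, a small constant rejection
probability forces $f$ to be close to a degree $d$ polynomial. The main
theorem of Friedl and Sudan \cite{FS} gives an explicit threshold over fields
of linear size.

\begin{theorem}[\cite{FS}]\label{thm:FS}
For each $\epsilon>0$ there is a constant $c$ with the following property.
If $q\ge cd$ and the lines test rejects $f$ and $\{P_{x,h}\}$ with probability
$\delta\le 1/8-\epsilon$, then $\dist(f,g)\le 2\delta$ for some degree $d$
polynomial $g$.
\end{theorem}

We prove the following statement, which contains Theorem~\ref{thm:FS} with
$c=600$ for every $\epsilon$.

\begin{theorem}\label{thm:main}
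If $q\ge 300(d+1)$ and the lines test rejects $f$ and $\{P_{x,h}\}$ with
probability $\delta\le 1/8$, then $\dist(f,g)\le 4\delta/3$ for some degree
$d$ polynomial $g$.
\end{theorem}

The proof in \cite{FS} rests on the bivariate theorem of Polishchuk and
Spielman \cite{PS}, which is proved with resultants. It applies that theorem on
random surfaces to show that self-correcting $f$ lowers the rejection
probability. It then iterates, ending at a function that has degree $d$ on
every line, and a separate theorem says that such a function is a degree $d$
polynomial.

The simplest alternative that we know is that of Harsha, Kumar, Saptharishi
and Sudan \cite{HKSS}. They treat two variables by interpolating a trivariate
polynomial and lifting one of its roots by Newton iteration, with extra care
for singular points and for small characteristic. They keep the iterated
self-correction, and analyze it using the expansion of the incidences among
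points, lines and planes. Their method also covers rejection probabilities
near $1$, where it has since been developed further \cite{DKTZ,HKKSS}. Our
proof does not reach that regime. For Theorem~\ref{thm:FS}, however, it
replaces both stages by shorter and more elementary arguments, which we now
describe.

\subsection{Simplifying the Bivariate Case}

We begin with the interpolation of Welch and Berlekamp \cite{WB}, on which
\cite{AS,PS} also rely. It yields polynomials $A(x,y)$ and $B(x,y)$ such that
$B/A$ equals the line polynomial on many lines. The hard step in \cite{PS} is
to prove that $A$ divides $B$.

We skip this step. For all but $O(d)$ choices of the direction of the
$x$-axis, $A$ is monic in $x$ up to a scalar. Division by a monic polynomial
commutes with fixing $y$. So the quotient of $B$ by $A$ equals the line
polynomial on many horizontal lines, whatever the remainder may be.

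The idea of using many directions, where \cite{PS} use two, comes from
\cite{HKSS}, and our division can be seen as an elementary counterpart of their
Newton iteration. Interpolation through entire lines also appears in
\cite{DKTZ,HKKSS}. Allowing slack in one degree in order to keep the other
small is a device used in \cite{BCHKS}.

\subsection{Removing Self-Correction}

To pass to $m$ variables we show that if $f$ is close to a degree $d$
polynomial on each of $20(d+1)q^2$ hyperplanes, then it is close to one on all
of $F^m$. These hyperplanes are only an $O(dq^{2-m})$ fraction of the total.
An induction on $m$ therefore loses $O(dq^{2-m})$ in the threshold at step
$m$, and the losses for $m\ge 3$ add up to $O(d/q)$.

This plan, including the summable loss and the use of a second moment bound
like Lemma~\ref{lem:gap}, is that of Bhattacharyya, Kopparty, Schoenebeck,
Sudan and Zuckerman \cite{BKSSZ} for Reed--Muller codes over the binary field.
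See \cite{HSS,KMZ} for later versions. Gluing pairwise consistent polynomials
over a large field goes back to Raz and Safra \cite{RazS}. What we contribute
here is a short greedy argument that is efficient enough to start at $m=3$
when $q=O(d)$.

\section{Finding a Polynomial in the Plane}\label{sec:plane}

From now on we assume $q\ge 300(d+1)$. Given $f$ and a line $\ell$, let
$P_\ell$ be a degree $d$ polynomial on $\ell$ nearest to $f|_\ell$, and put
\[
 e(\ell)=\dist(f|_\ell,P_\ell),\qquad \delta_f=\E_\ell[e(\ell)],
\]
where $\ell$ is a uniformly random line in the domain of $f$. An invertible
affine change of coordinates does not change $\delta_f$.

\begin{lemma}\label{lem:plane}
If $f:F^2\to F$ has $\delta_f\le 1/7$, then $\dist(f,g)\le 4/5$ for some
degree $d$ polynomial $g$.
\end{lemma}

The bound $4/5$ is weak, but Lemma~\ref{lem:gap} will improve it at no cost.

\begin{proof}
Call a direction \emph{good} if the mean of $e(\ell)$ over the $q$ lines in
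that direction is at most $3/20$. By Markov's inequality at least
$(q+1)/21>5d+1$ of the $q+1$ directions are good. Choose coordinates in which
the vertical direction is good, and let $c_i(y)$ be the polynomial $P_\ell$ of
the line $x=i$.

\medskip\noindent\emph{Interpolation.}
Let $a=\lfloor 3q/5\rfloor$. We look for $A(x,y)$ and $B(x,y)$, of degree at
most $a$ in $x$ and of degrees at most $2d$ and $3d$ respectively in $y$, such
that
\begin{equation}\label{eq:interp}
 A(i,y)\,c_i(y)=B(i,y)\quad\text{in $F[y]$, for every } i\in F.
\end{equation}
These are $q(3d+1)$ homogeneous linear equations in $(a+1)(5d+2)>q(3d+1)$
unknowns, so there is a nonzero solution. We have $A\ne0$, since otherwise
\eqref{eq:interp} and $a<q$ would give $B=0$ as well.

\medskip\noindent\emph{Division.}
The coefficient of $x^{\deg A}$ in $A(x,y+sx)$ is the top homogeneous part of
$A$ evaluated at $(1,s)$. This is a nonzero polynomial in $s$ of degree at
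most $2d$. If $B\ne0$, then $B$ likewise gives a nonzero polynomial in $s$ of
degree at most $3d$. More than $5d$ slopes are good, so some good slope $s$ is
a root of neither.

Substitute $y+sx$ for $y$ in $f$, $A$ and $B$, and $y+si$ for $y$ in $c_i$.
This preserves \eqref{eq:interp} and all total degrees. Now the vertical and
horizontal directions are both good, $A$ contains the monomial $x^{\deg A}$,
and for every $j\in F$
\begin{equation}\label{eq:deg}
 \deg A(x,j)=\deg A\le a+2d,\qquad \deg B(x,j)=\deg B\le a+3d.
\end{equation}
The leading coefficient of $A$ as a polynomial in $x$ is a nonzero scalar, so
long division in $x$ gives $g,R\in F[x,y]$ with
\begin{equation}\label{eq:div}
 B=Ag+R,\qquad \deg_x R<\deg A,\qquad \deg g\le\deg B-\deg A .
\end{equation}
The last bound holds because no step of the division raises the total degree
of the running remainder.

\medskip\noindent\emph{Agreement.}
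Let $r_j(x)$ be the polynomial $P_\ell$ of the line $y=j$. Let $\eta_j$ be the
fraction of $i\in F$ for which $c_i(j)$, $f(i,j)$ and $r_j(i)$ are not all
equal. Since both directions are good, $\E_j[\eta_j]\le 3/10$.

Suppose that $\eta_j<3/8$. By \eqref{eq:interp} the polynomial
$A(x,j)r_j(x)-B(x,j)$ has more than $5q/8$ roots, and by \eqref{eq:deg} its
degree is at most $a+3d\le 5q/8$. Hence
\[
 B(x,j)=A(x,j)\,r_j(x).
\]
At least one such $j$ exists, so $\deg B\le\deg A+d$ by \eqref{eq:deg}, and
therefore $\deg g\le d$. Also, setting $y=j$ in \eqref{eq:div} and using the
uniqueness of the quotient in $F[x]$, we get $g(x,j)=r_j(x)$.

Thus on the line $y=j$ the distance between $f$ and $g$ is at most $\eta_j$ if
$\eta_j<3/8$, and at most $1\le\frac83\eta_j$ otherwise. Averaging over $j$
gives $\dist(f,g)\le\frac83\cdot\frac3{10}=\frac45$.
\end{proof}

\section{Soundness of the Lines Test}

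In this section we prove Theorem~\ref{thm:main}. We use two textbook facts
about degree $d$ polynomials on a flat. First, two distinct ones agree on at
most a $d/q$ fraction of the points \cite{Schwartz,Zippel}. Second, one that
vanishes on $k$ distinct hyperplanes of the flat is divisible by the product
of their $k$ equations. (As $d<q$, each equation divides it, and the equations
are pairwise coprime.) We also need the usual sampling property of flats.

\begin{fact}\label{fact:sample}
Let $T\subseteq F^n$ have density $\rho$, and let $\rho_W$ be the density of
$T$ in a flat $W$.
\begin{enumerate}
\item[(a)] For a uniformly random flat $W$ of dimension $k\ge1$, the variable
$\rho_W$ has mean $\rho$ and variance at most $\rho(1-\rho)/q^k$.
\item[(b)] If $n\ge2$, then at most $8q$ hyperplanes $W$ have
$|\rho_W-\rho|\ge1/4$.
\end{enumerate}
\end{fact}

\begin{proof}
A random point of $W$ is uniform in $F^n$, which gives the mean. Two
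independent points of $W$ coincide with probability $q^{-k}$, and otherwise
form a uniform pair of distinct points of $F^n$. So
$\E[\rho_W^2]\le q^{-k}\rho+(1-q^{-k})\rho^2$, which proves (a). By
Chebyshev's inequality, the hyperplanes in (b) are at most a $4/q^{n-1}$
fraction of all $q(q^n-1)/(q-1)\le 2q^n$ hyperplanes.
\end{proof}

The next lemma says that when $\delta_f$ is small, every degree $d$ polynomial
is either near $f$ or very far from it.

\begin{lemma}\label{lem:gap}
Let $f:F^m\to F$ have $\delta_f\le1/7$, and let $g$ be a degree $d$ polynomial
with $\rho=\dist(f,g)\le4/5$. Then $\rho<1/5$ and $\rho\le 1.3\,\delta_f$.
\end{lemma}

\begin{proof}
Write $\rho_\ell=\dist(f|_\ell,g|_\ell)$. If $P_\ell=g|_\ell$ then
$e(\ell)=\rho_\ell$, and otherwise $e(\ell)\ge1-d/q-\rho_\ell$. In both cases
$e(\ell)\ge\rho_\ell(1-d/q-\rho_\ell)$. Averaging over $\ell$ with
Fact~\ref{fact:sample}(a) gives
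\[
 \delta_f\ \ge\ \rho\Bigl(1-\rho-\frac{d+1}{q}\Bigr)
 \ \ge\ \rho\Bigl(1-\rho-\frac1{300}\Bigr).
\]
For $1/5\le\rho\le4/5$ the right side is at least $4/25-1/300>1/7$. So
$\rho<1/5$, and then $\delta_f\ge(4/5-1/300)\rho\ge\rho/1.3$.
\end{proof}

Our main lemma carries the conclusion from hyperplanes to the whole space.

\begin{lemma}\label{lem:main}
Let $m\ge3$ and $f:F^m\to F$. Suppose that for each of at least $20(d+1)q^2$
hyperplanes $H$ there is a degree $d$ polynomial $g_H$ on $H$ with
$\dist(f|_H,g_H)\le1/5$. Then $\dist(f,g)<9/20$ for some degree $d$ polynomial
$g$.
\end{lemma}

Before proving it, we deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditioned on $h\ne0$, the test examines a uniformly random line $\ell$, on
which $P_{x,h}$ errs at least as often as $P_\ell$ does. Hence
$\delta\ge(1-q^{-m})\delta_f$, and so $\delta_f\le1.01\,\delta<0.13$. If $m=1$
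there is only one line, and we take $g=P_\ell$.

For $m\ge2$ put
\[
 \tau_m=0.13+0.01\,q^{2-m}<1/7 .
\]
We show by induction on $m$ that every $f:F^m\to F$ with $\delta_f\le\tau_m$
is within distance $4/5$ of a degree $d$ polynomial $g$. This suffices,
because Lemma~\ref{lem:gap} then gives
$\dist(f,g)\le1.3\,\delta_f\le4\delta/3$.

The case $m=2$ follows from Lemma~\ref{lem:plane}, so let $m\ge3$. A random
line in a random hyperplane is a random line of $F^m$, so
$\E_H[\delta_{f|_H}]=\delta_f\le\tau_m$. There are at least $q^m$ hyperplanes.
By Markov's inequality, the number with $\delta_{f|_H}\le\tau_{m-1}$ is at
least
\[
 q^m\Bigl(1-\frac{\tau_m}{\tau_{m-1}}\Bigr)
 \ \ge\ 7q^m(\tau_{m-1}-\tau_m)
 \ =\ 0.07\,(q-1)q^2\ \ge\ 20(d+1)q^2 .
\]
On each of them, the induction hypothesis and Lemma~\ref{lem:gap} give a
degree $d$ polynomial within distance $1/5$ of $f$. Lemma~\ref{lem:main}
completes the induction.
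\end{proof}

\subsection{Proof of Main Lemma}

Let $\calS_0$ be the given family of hyperplanes. We show that few pairs in
$\calS_0$ are inconsistent, select $d+1$ members greedily, and interpolate
through them.

\medskip\noindent\emph{Conflicts.}
For $H,H'\in\calS_0$, say that $H$ \emph{objects to} $H'$ if they are parallel
or equal, or if $g_H$ differs from $f$ on at least a $9/20$ fraction of
$H\cap H'$. Say that they \emph{conflict} if either objects to the other. If
they do not conflict, then $g_H$ and $g_{H'}$ agree on more than a $1/10>d/q$
fraction of the flat $H\cap H'$, and hence on all of it.

Apply Fact~\ref{fact:sample}(b) inside $H$ to the set where $g_H\ne f$. It
shows that this set has density at least $9/20$ in at most $8q$ hyperplanes of
$H$. Each of those lies in $q$ hyperplanes of $F^m$ other than $H$. So $H$
objects to at most $q+8q^2\le9q^2$ members of $\calS_0$. By averaging, every
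nonempty subfamily has a member to which at most $9q^2$ of its members object.
That member conflicts with at most $18q^2$ members of the subfamily, itself
included.

\medskip\noindent\emph{Selection.}
For $k=1,\dots,d+1$, choose $H_k\in\calS_{k-1}$ conflicting with at most
$18q^2$ members of $\calS_{k-1}$. Form $\calS_k$ by deleting these members,
and also every hyperplane that contains $H_i\cap H_k$ for some $i<k$. Each
$H_i\cap H_k$ has codimension two and so lies in $q+1$ hyperplanes. A round
therefore deletes at most $18q^2+d(q+1)\le19q^2$ members. Thus all the rounds
can be carried out, and
\[
 |\calS_{d+1}|\ge(d+1)q^2>8q .
\]
By construction, every $H\in\calS_k$ has the following property:
\begin{equation}\label{eq:inv}
 \begin{gathered}
 H\cap H_1,\dots,H\cap H_k\text{ are distinct hyperplanes of }H,\\
 \text{and } g_H=g_{H_i}\text{ on }H\cap H_i\text{ for each }i\le k.
 \end{gathered}
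\end{equation}
(If $H\cap H_i=H\cap H_j$ with $i<j\le k$, this flat would equal
$H_i\cap H_j$, and $H$ would have been deleted by round $j$.)

\medskip\noindent\emph{Interpolation.}
Let $L_i=0$ be an affine equation for $H_i$. Starting from $G_0=0$, we build
degree $d$ polynomials $G_k$ on $F^m$ such that $G_k=g_{H_i}$ on $H_i$ for all
$i\le k$. Given $G_k$ and any $H\in\calS_k$, property \eqref{eq:inv} shows
that $g_H-G_k|_H$ vanishes on $k$ distinct hyperplanes of $H$. Hence
\begin{equation}\label{eq:newton}
 g_H=G_k+L_1\cdots L_k\,U\ \text{ on }H,
 \quad\text{for some $U$ with }\deg U\le d-k .
\end{equation}
If $k\le d$, take $H=H_{k+1}$, extend $U$ to $F^m$ without raising its degree,
and let $G_{k+1}=G_k+L_1\cdots L_kU$. This polynomial has degree at most $d$.
It equals $G_k$ on $H_1,\dots,H_k$ and equals $g_{H_{k+1}}$ on $H_{k+1}$, as
required.

Put $g=G_{d+1}$. For $k=d+1$, equation \eqref{eq:newton} forces $U=0$, so
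$g|_H=g_H$ for every $H\in\calS_{d+1}$. The set where $f\ne g$ therefore has
density at most $1/5$ in more than $8q$ hyperplanes. By
Fact~\ref{fact:sample}(b), its density in $F^m$ is less than $1/5+1/4=9/20$.
\qed

\section{Conclusions}

Theorem~\ref{thm:main} holds over every finite field with at least $300(d+1)$
elements and in every dimension, and it can replace Theorem~\ref{thm:FS}
wherever that theorem is used. We chose the constants for ease of checking and
did not optimize them.

The proof suggests two questions.
\begin{enumerate}
\item Lemma~\ref{lem:plane} needs more than $5d+1$ good directions. Is there an
equally short proof of the theorem of \cite{PS}, where only two directions are
available?
\item Can the induction on hyperplanes be adapted to rejection probabilities
near $1$, so as to shorten the passage from two to $m$ variables in
\cite{HKSS}?
\end{enumerate}

\end{document}
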